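\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Driven lattice gas with continuous quenched disorder: bottleneck
statistics, currents, and the exact scaling function for interface widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The totally asymmetric simple exclusion process (TASEP) and its associated
interface are studied on a half-filled ring of $L$ sites. The bond rates are
independent, with a density proportional to $(p-r)^{\kappa-1}$ near their
minimum $r>0$; the uniform distribution has $\kappa=1$. The following results
are proved for $L\to\infty$. (i) The stationary current exceeds $r/4$ by
$(3\kappa r/8)\ln\ln L/\ln L$ to leading order, with Gumbel sample-to-sample
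fluctuations on the scale $(3\kappa r/8)\ln\ln L/(\ln L)^2$. (ii) For times of
order $L(\ln L)^2/\ln\ln L$, the interface converges to the lower envelope of
a Poisson family of cones. (iii) The scaling function of the width is an
explicit double integral, the same for all these distributions. The exponents
are therefore $\alpha=\beta=z=1$, with exactly determined logarithmic
corrections. No mean-field approximation is made.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Driven transport in one dimension is very sensitive to frozen inhomogeneities,
because every particle must pass through the slowest part of the system. The
standard example is the TASEP with quenched bond disorder~\cite{tb98,k00}. It
is equivalent to a Kardar-Parisi-Zhang (KPZ) interface~\cite{kpz} with columnar
disorder, and its steady state is not known explicitly.

De Queiroz and Stinchcombe~\cite{dqs} fitted simulated widths of this interface
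to the form $w=L^\alpha f(t/L^z)$, with $\beta=\alpha/z$. They found
$\alpha=1.05(5)$, together with $z=1.7(1)$ for binary rates and $z=1.45(10)$
for uniformly distributed ones, and gave mean-field bounds on the current.
Extremal-statistics arguments point instead to $z=1$ with logarithmic
corrections. For continuous rates, Krug~\cite{k00} estimated a coarsening
length $t(\ln\ln t)^2/\ln t$. For binary rates, Juh\'asz and
\'Odor~\cite{jo12} refined his argument, obtained $t/(\ln t)^2$ (see also
Ref.~\onlinecite{ahhk}), and tested the resulting scaling form numerically.
These works are heuristic and do not give the scaling function. The rigorous
literature provides the hydrodynamic limit~\cite{sep99} and a plateau in the
current-density relation~\cite{bb18,sly}.

Our purpose is to derive the limit law of the current, and the scaling limit of
the whole interface, for continuous rates. This includes the uniform
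distribution simulated in Ref.~\onlinecite{dqs}.

Take $L$ even and $L/2$ particles. A particle hops across bond $x$ at rate
$p_x$ if the target site is empty. The height $h_x$ increases by $2$ at each
such hop, and $h_{x+1}-h_x$ equals $+1$ or $-1$ according as the site between
the two bonds is empty or occupied. The flat initial condition is
$h_x(0)=x\bmod 2$. As in Ref.~\onlinecite{dqs}, the width is defined by
\begin{equation}
w(L,t)^2=L^{-1}\sum_x\,[h_x(t)-h_1(t)]^2 .
\end{equation}
The $p_x$ are independent and identically distributed, with $p_x\ge r>0$. We
assume that near $r$ their law has a density equal to $(p-r)^{\kappa-1}$ times
a positive Lipschitz function, where $\kappa>0$.

Let $(x_i,u_i)$ be a Poisson process with intensity $dx\,e^u du$, where $x$
lies on the circle of unit length and $u\in\mathbb R$. With $d$ the distance on
the circle, define
\begin{equation}
\mathfrak h(x,\sigma)=\min_i\,[\sigma u_i+d(x,x_i)] .
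\end{equation}

\head{Theorem.} \emph{There are a constant $\gamma\in(0,1)$, given in
Eq.~(\ref{eq:gamma}), and deterministic numbers $j_L$ such that, with}
\begin{equation}
j_L=\frac r4+[1+o(1)]\,\frac{3\kappa r}{8}\frac{\ln\ln L}{\ln L},\qquad
a_L=\frac{3\kappa r}{8}\frac{\ln\ln L}{(\ln L)^2},\qquad
t_L=\frac{\gamma L}{2a_L},
\label{eq:scales}
\end{equation}
\emph{the following hold as $L\to\infty$. Probabilities and averages include
the disorder.}

\emph{(a) The stationary current $J_L$ obeys
$\Prob(J_L>j_L+a_Lu)\to\exp(-e^u)$.}

\emph{(b) From the flat initial condition,
$[h_{\lfloor xL\rfloor}(\sigma t_L)-2j_L\sigma t_L]/(\gamma L)$ converges in
law to $\mathfrak h(x,\sigma)$, uniformly in $x$ and in $\sigma$ on compact
subsets of $(0,\infty)$.}

\emph{(c) From the flat initial condition,
$\E\,w(L,\sigma t_L)^2/(\gamma L)^2\to\Phi(\sigma)$, where}
\begin{equation}
\Phi(\sigma)=8\sigma\int_0^{1/2}\!dx\int_0^x\!dz\,
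\ln\left[1+\frac{(e^{-z/2\sigma}-e^{-x/2\sigma})
(e^{-z/2\sigma}-e^{-(1-x)/2\sigma})}{1-e^{-1/2\sigma}}\right].
\label{eq:Phi}
\end{equation}

\emph{(d) In the steady state, $(h_{\lfloor xL\rfloor}-h_0)/(\gamma L)$
converges in law to $d(x,x_*)-d(0,x_*)$, with $x_*$ uniform.}
\medskip

The main difficulty is to identify the bottlenecks. A stretch of nearly minimal
rates is far more probable if a small fraction of its bonds may be somewhat
faster. We must show that these bonds raise the current, however they are
arranged.

In Sec.~\ref{sec:paths} we map the problem to directed paths and collect the
known estimates that we use. In Sec.~\ref{sec:avg} we show that rapid
variations of the rates average out. In Sec.~\ref{sec:conf} we deduce that any
sufficiently large set of faster bonds acts as a wall. Section~\ref{sec:tail}
gives the statistics of bottlenecks, and Sec.~\ref{sec:ring} completes the
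proof of the Theorem. Section~\ref{sec:conc} discusses the results.

\section{Directed paths}
\label{sec:paths}

\subsection{Mapping and notation}

Vertices are pairs $(x,y)$ with $x+y$ even; $x$ is the column and $y$ the row.
They carry independent exponential weights $\omega(x,y)$ of mean $1$. At each
step a path moves up one row, and one column to the left or right. For a path
$\pi$ of $s$ steps and a function $\phi$ of the column, set
\begin{equation}
\pi[\phi]=\sum\phi_x\,\omega(x,y),\qquad K(\pi)=2s-\pi[1],
\end{equation}
where the sum runs over all vertices of $\pi$ but the first. Write $\osc\pi$
for the distance between its extreme columns.

Define the \emph{potential} $\xi_x=1-r/p_x\in[0,1)$. Near $0$ it has a density
$z^{\kappa-1}\varrho(z)$, with $\varrho$ positive and Lipschitz. The
\emph{cost} of $\pi$ is $K(\pi)+\pi[\xi]$. If $G(x,y)/r$ is the time at which
$h_x$ reaches $y$, the waiting-time representation~\cite{kt94} reads
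\begin{equation}
G(x,y)=(1-\xi_x)\,\omega(x,y)+\max_\pm G(x\pm1,y-1),
\label{eq:G}
\end{equation}
with $G=0$ on the initial interface.

For an interval $I$ of columns, the mean least cost of an $s$-step path inside
$I$ is superadditive in $s$. Its limit per step, which is also its supremum per
step, is the \emph{energy} $e_I(\xi)$. The energy is concave and nondecreasing
in $\xi$, and it does not increase when $I$ is enlarged. By Eq.~(\ref{eq:G}),
the open TASEP formed by the bonds of $I$ carries the current
\begin{equation}
J=\frac{r}{2(2-e_I)} ,
\label{eq:J}
\end{equation}
and the same relation holds for the ring. The open TASEP with $N$ sites and all
rates equal to $1$ has current $(N+2)/(4N+2)$~\cite{dehp}. Hence
\begin{equation}
e_I(0)=\frac3{|I|+1},\qquad e_I(\xi)\le e_I(0)+2\max_I\xi .
\label{eq:pure}
\end{equation}

Below, $C$ and $c$ are positive constants which may change from line to line.
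Lengths are rounded to integers, and to powers of two where one scale has to
divide another. A pair $(x,y)$ of the wrong parity stands for $(x+1,y)$.

\subsection{Known estimates}

(A) For $s,u\ge1$, with probability at least $1-Ce^{-cu}$, every $s$-step path
starting on row $0$ within $s^{2/3}$ of a given column has
$K\ge c_0(\osc\pi)^2/s-us^{1/3}$. Here $c_0>0$ is a constant.

(B) Let $|I|\ge2$ and $|I|^{3/2}\le s\le4|I|^{3/2}$. With probability at least
$1-Ce^{-cu}$, every vertex of $I$ on row $0$ is joined to every vertex of $I$
on row $s$ by a path inside $I$ with $K\le us^{1/3}$. We call these paths
\emph{connectors}.

These are Theorem~4.2 and Proposition~4.7 of Ref.~\onlinecite{bgz}, with a
union bound over dyadic values of $\osc\pi$ in (A). They originate in
Ref.~\onlinecite{bss}.

(C) For large even $s$, the least $K$ from $(0,0)$ to $(0,s)$ has mean at least
$cs^{1/3}$. This follows from (A), (B) and convergence to the Tracy-Widom
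law~\cite{joh}, whose mean is negative.

(D) There is a stationary solution
$H(x,y)=\omega(x,y)+\max_\pm H(x\pm1,y-1)$ on the whole
lattice~\cite{bcs,cp12}, with $H(0,0)=0$. The joint law of its increments and
the weights is translation invariant. The increment along an upward step is
exponential with mean $2$. On each row, $H$ is a random walk with step density
$e^{-|z|/2}/4$. The increments up to any row are independent of the weights
above it.

(E) For any family of $s$-step paths and $0\le\xi\le1$, the least cost deviates
from its mean by more than $u\sqrt s$ with probability at most $Ce^{-cu}$.
Indeed, it is a $\sqrt s$-Lipschitz function of independent exponential
variables~\cite{bl97}.

(F) The maximum of $\sum\omega^2$ over $s$-step paths ending at a given vertex
has mean at most $Cs$~\cite{martin}.

\subsection{Three lemmas}

The \emph{deficit} of a path is
$D(\pi)=H(\text{end})-H(\text{start})-\pi[1]$. It is nonnegative and additive
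along the path. Almost surely, exactly one path of zero deficit leads downward
from each vertex.

Put $q(a)=u(s^{1/3}+|a-x|s^{-1/3})$. The slab of rows $[y,y+s]$ is
\emph{$u$-regular at $x$} if, for every column $a$:
\begin{itemize}
\item[(i)] $|H(a,y)-H(x,y)|\le q(a)$;
\item[(ii)] some path from $(a,y)$ to $(a,y+s)$ has $K\le q(a)$;
\item[(iii)] every path across the slab from $(a,y)$ has
$K\ge c_0(\osc\pi)^2/s-q(a)$.
\end{itemize}
By (A), (B), (D) and a union bound over windows of $s^{2/3}$ columns, a slab is
$u$-regular at $N$ consecutive columns except with probability
$C(1+Ns^{-2/3})e^{-cu}$.

\head{Lemma 1.} \emph{In a slab that is $u$-regular at $x$, any path across it
that comes within $s^{2/3}$ of $x$ satisfies}
\begin{equation}
K\ge-Cu^2s^{1/3},\qquad K+(\osc\pi)^2/s\le C\,(D+u^2s^{1/3}).
\label{eq:reg}
\end{equation}
\emph{This uses (i) only at the two end columns of the path. Moreover, for
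$a,a'$ within $s^{2/3}$ of $x$,}
\begin{equation}
|H(a',y+s)-H(a,y)-2s|\le Cu^2s^{1/3}.
\label{eq:regH}
\end{equation}

\emph{Proof.} For a path from column $a$ to column $a'$, (i) and (ii) give
$K\le D+q(a)+2q(a')$. Both values of $q$ are at most
$Cu^2s^{1/3}+c_0(\osc\pi)^2/(8s)$. Together with (iii), this gives
Eq.~(\ref{eq:reg}). Apply it to the zero-deficit path ending at $(a',y+s)$, and
use (i), to get Eq.~(\ref{eq:regH}). $\square$

\head{Lemma 2.} \emph{Let $S_0,\dots,S_N$ be the random walk of (D), and let
$g$ be an independent function with values in $[-\infty,\infty)$, finite
somewhere. The set where $S+g$ is within $\Delta$ of its maximum has mean
diameter at most $C\Delta\sqrt N$.}

\emph{Proof.} Let $X_i=S_i-S_{i-1}$ and
$Q_i=\max_{j\ge i}(S_j+g_j)-\max_{j<i}(S_j+g_j)$. Since $Q_i$ is nonincreasing
in $i$, the sum $\sum_iX_i1\{Q_i>z\}$ is a partial sum of the walk. Its mean is
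thus at most $C\sqrt N$ for every $z$. Next, $Q_i-X_i$ is independent of $X_i$,
and $\E[X_i;X_i>v]=(|v|+2)e^{-|v|/2}/2$ is at least four times the density of
$X_i$ at $v$. So the densities of the $Q_i$ at $z$ add up to at most
$C\sqrt N$. Integrate over $|z|\le\Delta$, and note that $|Q_i|\le\Delta$ for
each step $i$ lying between two points of the set. $\square$

\medskip
Let $\mathcal C_I(a,a',s)$ be the mean least cost of an $s$-step path inside
$I$ from column $a$ to column $a'$, at fixed $\xi$.

\head{Lemma 3.} \emph{One has $\mathcal C_I\ge e_Is-1$ and
$\mathcal C_I\ge\sum\xi_x-2$, the sum running over the columns from $a$ to
$a'$.}

\emph{Proof.} Reversing the rows shows that exchanging $a$ and $a'$ changes
$\mathcal C_I$ by at most $1$. Going back and forth repeatedly shows that the
two values add up to at least $2se_I$. This is the first bound.

For the second we use Sly's decomposition~\cite{sly}. Let $U$ be an independent
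unit exponential with probability $\xi_x$, and $0$ otherwise. Then
$(1-\xi_x)\omega+U$ is a unit exponential. The optimal path for the potential
$\xi$ is independent of $U$, and collects from it a mean of at least
$\sum\xi_x-1$. Now apply the first bound at zero potential. $\square$

\section{Rapidly varying rates}
\label{sec:avg}

A path of low cost cannot correlate its position with a rapidly oscillating
function.

\head{Proposition 1.} \emph{Let $R\ge C$, $N\ge R^{12}$ and $s\le N^{3/2}$. Let
$|\phi|\le1$ on $[1,N]$, with $|\sum_{x\in I}\phi_x|\le2NR^{-12}$ for every
interval $I$. With probability at least $1-\exp(-R^c)$, every path in $[1,N]$
from row $0$ to row $s$ satisfies}
\begin{equation}
|\pi[\phi]|\le\frac NR\,K(\pi)+R^{-c}N^{3/2}.
\label{eq:avg}
\end{equation}

\emph{Proof.} Set $\varepsilon=R/N$ and $f=\varepsilon\phi$, extended by zero.
Let $T$ be the largest power of two below $(N/R^3)^{3/2}$; then $T\ge N$.

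Consider a deterministic terminal function $g$, which is finite only at some
vertices of rows $T-1$ and $T$ in the columns $[1,2N]$. The \emph{score} of a
path from row $0$ is
\[
H(\text{start})+\pi[1]+g(\text{end})=(H+g)(\text{end})-D(\pi).
\]
The path $\Gamma$ of highest score has zero deficit. When $g$ lives on row $T$,
let $\Gamma_f$ maximize the score plus $\pi[f]$.

Except with probability $1/R$, the slabs $[0,T-1]$ and $[0,T]$ are $R$-regular
throughout $[1,2N]$. Lemma~1 then gives
$D(\Gamma_f)\le\varepsilon(\Gamma[1]+\Gamma_f[1])\le6\varepsilon T\le T^{1/3}$,
and shows that both paths stay in $W=[-N,3N]$.

\emph{Step 1: near-optimal paths meet $\Gamma$.} This step adapts the treatment
of near ground states by Ganguly and Hammond~\cite{gh}. Take a slab $[y,y+t]$
not extending above the terminal data, with $t$ a power of two. Put
$\mu=Nt^{-2/3}\ge R^3$ and $\Delta=t^{1/3}\mu^{-0.6}$. Let $\mathcal E$ be the
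event that $\Gamma\subset W$, and that some path $\pi\subset W$ with score
within $\Delta$ of the maximum avoids $\Gamma$ on the rows $(y,y+t]$. We claim
\begin{equation}
\Prob(\mathcal E)\le C\mu^{-c}.
\label{eq:meet}
\end{equation}

On any row, the best score through a vertex is $H$ plus a function of the
weights above that row. By Lemma~2, the probability that $\Gamma\subset W$ and
some such $\pi$ is at distance $\rho$ or more from $\Gamma$ on a given row is
at most
\begin{equation}
C\Delta\sqrt N/\rho=Ct^{2/3}\mu^{-0.1}/\rho .
\label{eq:twin}
\end{equation}
Let $k=\mu^{0.03}$. If $t/k$ is below a large constant, Eq.~(\ref{eq:twin})
with $\rho=1$ proves the claim. Otherwise cut the slab into $k$ equal layers,
and take $\rho=c_1(t/k)^{2/3}$ with $c_1$ small. Except with probability
$C\mu^{-0.05}$, the path $\pi$ is within $\rho$ of $\Gamma$ on all $k+1$
dividing rows. Its deficit is at most $\Delta$. So Lemma~1 with
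$u=\mu^{0.005}$ gives $K\le C\mu^{0.01}t^{1/3}$ for its part in the slab,
except with probability $C\mu e^{-cu}$.

Condition on $H$ on row $0$, on $\Gamma$, and on the weights along $\Gamma$.
The other weights are then independent exponentials conditioned on a decreasing
event. The existence of a path across the slab that avoids $\Gamma$ and has the
two properties just found is an increasing event. By Harris's inequality, we
may estimate its probability with unconditioned weights, treating $\Gamma$ as
deterministic.

Let $Y_j$ be the least $K$ across layer $j$, between the two
$\rho$-neighborhoods of $\Gamma$. Let $Y_j'$ be an independent copy for the
mirror image of the layer. Three connectors of about $(2\rho+1)^{3/2}$ steps
join the two optimal paths into a path between two fixed vertices of one
column. By (A)--(C), $Y_j+Y_j'$ is bounded below by a variable with mean at
least
\[
c(t/k)^{1/3}-C\sqrt\rho\ge\tfrac12c(t/k)^{1/3},
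\]
and with variance at most $C(t/k)^{2/3}$. These variables are independent for
different $j$. Chebyshev's inequality gives, with a smaller $c$,
\[
\Prob\Big(\sum Y_j\le ck^{2/3}t^{1/3}\Big)^2\le
\Prob\Big(\sum(Y_j+Y_j')\le2ck^{2/3}t^{1/3}\Big)\le C/k .
\]
As $k^{2/3}=\mu^{0.02}\gg\mu^{0.01}$, Eq.~(\ref{eq:meet}) follows.

\emph{Step 2: $\Gamma_f$ mostly coincides with $\Gamma$.} From now on $g$ lives
on row $T$ and in the columns $[1,N]$. Consider a maximal run of rows on which
the two paths differ. If $t'\ge1$ of these rows are positive, they contain a
dyadic interval $(y,y+t]$ with $t>t'/4$.

Replace $\Gamma$ by $\Gamma_f$ on this run. By the optimality of $\Gamma_f$,
the score drops by at most $\varepsilon$ times the weight of the two paths on
the run. By (A), every path in $W$ has weight at most $t\mu^{0.01}$ on the rows
within $4t$ of this interval, except with probability
$C\mu\exp(-c\mu^{0.01})$. The drop is then at most
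$2Rt^{1/3}\mu^{-0.99}\le\Delta$, so $\mathcal E$ occurs. Summing
Eq.~(\ref{eq:meet}) over all dyadic intervals, we find that the paths differ on
at most $CTR^{-c}$ rows on average.

All paths ending in $[1,2N]$ extend to a common vertex in $CT$ steps. Hence (F)
and the Cauchy-Schwarz inequality bound the mean weight on the differing rows,
and
\begin{equation}
\E\,\Gamma_f[f]\le\E\,\Gamma[f]+C\varepsilon TR^{-c}.
\label{eq:overlap}
\end{equation}

\emph{Step 3: $\Gamma$ is insensitive to shifts.} Let $v=NR^{-11}$. For
$0\le j<v$, let $g_j$ be the translate of $g$ by $(j,-(j\bmod2))$, and put
$\hat g=\max_jg_j$. Denote the optimal paths by $\Gamma^j$ and $\hat\Gamma$.

Except with probability $CR^{11}e^{-cR}$, the values of $H$ at any two terminal
vertices within $v$ columns of each other differ by at most
$R\sqrt v=R^{-4.5}\sqrt N$. Each $\Gamma^j$ is then within this amount of being
optimal for $\hat g$. Apply Step~1 to $\hat g$ and the slab $[T-2t,T-t]$ with
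$t=T/R$, for which $\Delta\ge cR^{-4.1}\sqrt N$. We find that $\Gamma^j$ meets
$\hat\Gamma$ there, except with probability $CR^{-c}$. Both have zero deficit,
so they coincide below the meeting point.

Now use translation invariance, and bound the differing rows as in Step~2. This
gives
\[
\E\,\Gamma[f]=\E\,\hat\Gamma[f(\cdot-j)]+O(\varepsilon TR^{-c})
\]
for every $j$. By hypothesis, the average of $f(\cdot-j)$ over $j$ is at most
$C\varepsilon/R$ in absolute value. With Eq.~(\ref{eq:overlap}), adding
$\pi[f]$ therefore raises the mean optimal score by at most
$C\varepsilon TR^{-c}$, uniformly in $g$.

\emph{Step 4: iteration.} Let $S$ be a multiple of $T$, and let $Z$ be the
maximum of $\pi[1+f]$ over paths in $[1,N]$ from row $0$ to row $S$. Let
$Z_i(x)$ be the corresponding maximum from $(x,iT)$, and put
\[
U_i=\E\max_{1\le x\le N}\,[H(x,iT)+Z_i(x)] .
\]
The function $Z_{i+1}$ is independent of the rows up to $(i+1)T$, so it can
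serve as $g$. Hence $U_i\le U_{i+1}+C\varepsilon TR^{-c}$. By (D),
$U_0\ge\E Z$ and $U_{S/T}\le2S+C\sqrt N$. Thus
\[
\E Z\le2S+C\sqrt N+C\varepsilon SR^{-c}.
\]

Choose $S=N^{3/2}R^{-1/2}$. By (A) and (B), $Z-2S$ has exponential tails on the
scale $\varepsilon S=\sqrt{RN}$. Cut the $s$ rows into at most $\sqrt R$
independent blocks of $S$ rows and a remainder; the remainder obeys the same
upper tail bound. By Bernstein's inequality, the total deviation from the means
is at most $R^{7/8}\sqrt N$, except with probability $\exp(-cR^{1/4})$. So
every path has $\pi[1+f]\le2s+R^{1-c}\sqrt N$. Applying this to $\pm\phi$ gives
Eq.~(\ref{eq:avg}). $\square$

\section{Confinement by faster bonds}
\label{sec:conf}

Next we show that a path of low cost cannot hurry through a prescribed set of
columns, whatever the geometry of that set.

\head{Lemma 4.} \emph{There is a constant $C_1$ with the following property.
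Let $m\ge C$, $\chi=(\ln m)^{C_1}$, $N\ge e^{3\chi}$ and
$N^{3/2}\le Y\le mN^{3/2}$. Let $A\subset[1,N]$ with $|A|\ge N/m$. With
probability at least $1-e^{-\chi}$, every path in $[1,N]$ from row $0$ to row
$Y$ that visits all columns of $A$ and has $K\le m\sqrt N$ satisfies
$\pi[1_A]\ge e^{-2\chi}N^{3/2}$.}

\emph{Proof.} Put $u=(\ln m)^2$, $R=u^{C_2}$ and $b=m^{C_3}$. We choose $C_2$
and $C_3$ large, and then $C_1$ large. Note that $m$, $u$ and $b$ are all
$e^{o(\chi)}$. Take nested partitions of the columns into blocks of lengths
$\rho_j=\rho_0b^{-j}$, $0\le j\le k$, where
\[
\rho_0=Ne^{-\chi+o(\chi)},\qquad\rho_k=Ne^{-1.2\chi+o(\chi)},\qquad
k\sim\chi/(5\ln b).
\]
The associated numbers of rows are $s_j=(\rho_j/u^2)^{3/2}$.

\emph{Step 1: $A$ is evenly spread on most scales.} We use entropy averaging
over scales, a standard device in fractal geometry~\cite{hs12}. Pick $x$
uniformly from $A$, and let $\nu_j$ be the density of $A$ in the level-$j$
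block containing $x$. Then $\E(1/\nu_j)\le3m$.

Given this block, consider the law of the sub-block containing $x$. Its
relative entropy with respect to the uniform law has mean
$\E\ln(\nu_{j+1}/\nu_j)$. These means add up to at most $\ln(3m)$. By Pinsker's
inequality, the total variation distance to the uniform law, averaged over $x$
and $j<k$, is at most $[\ln(3m)/k]^{1/2}\le R^{-13}$.

Call a sub-block \emph{poor} if its density is below $\nu_j/2$. Call a level
$j<k$ \emph{good} for $x$ if three conditions hold: $\nu_j\ge m^{-2}$; the poor
sub-blocks form a fraction at most $R^{-12}$; and $x$ is at least $\rho_j/10$
from the ends of its block. The poor fraction is at most twice the total
variation distance. So the mean fraction of good levels is at least
$4/5-o(1)$, and at least half of the points of $A$ have $k/2$ or more good
levels. Among these points choose a set $\mathcal X$ with spacings at least
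$Ne^{-0.7\chi}$ and with $|\mathcal X|=e^{0.7\chi+o(\chi)}$.

\emph{Step 2: a uniform event.} Let $y$ range over the multiples of $s_k$ in
$[0,Y]$. Let $\mathcal U$ be the event that $[0,Y]$ and all the slabs
$[y,y+s_j]$ are $\chi^2$-regular throughout $[1,N]$, and that
\begin{equation}
|H(a,y)-H(x,y)|\le\chi^2(\rho_k+|a-x|)^{1/2}
\label{eq:modulus}
\end{equation}
for all such $y$, all $x\in\mathcal X$ and all $a\in[1,N]$. It fails with
probability at most $e^{4\chi-c\chi^2}$.

\emph{Step 3: good levels are independent trials.} Fix $x\in\mathcal X$, a row
$y$ as above, and a good level $j$. Let $\Sigma_j=[y+s_{j+1},y+s_j]$, and let
$q$ be the tolerance for $u$-regularity of this slab at $x$. On the block of
$x$, let $\phi^{(1)}$ be $1_A$ minus its sub-block averages, and let
$\phi^{(2)}$ be the indicator of the poor sub-blocks. Let $\mathcal E_j$ be the
event that the following hold.
\begin{itemize}
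\item Conditions (ii) and (iii) hold for $\Sigma_j$.
\item In this block and slab, Eq.~(\ref{eq:avg}) holds for $\phi^{(1)}$ with
parameter $b^{1/12}$, and for $\phi^{(2)}$ with parameter $R$.
\item For $\rho_jb^{-1/2}\le|a-x|\le\rho_jb^{1/2}$, the increment of
$H(\cdot,y)$ from the inner end of this range, on the same side of $x$, to $a$
is at most $q(a)$ in absolute value.
\end{itemize}
Different $j$ involve disjoint rows and disjoint increments, so the
$\mathcal E_j$ are independent. Each fails with probability at most $e^{-cu}$.
All good levels fail with probability at most $e^{-cuk/2}\le e^{-5\chi}$, and
there are at most $e^{3\chi}$ pairs $(x,y)$. So, with probability at least
$1-e^{-\chi}$, the event $\mathcal U$ holds and every pair has a successful
level. We work on this event.

\emph{Step 4: effect of a successful level.} Equation~(\ref{eq:modulus}) covers
the distances omitted in the last item. Thus $|H(a,y)-H(x,y)|\le Cq(a)$ for all
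$a\in[1,N]$. By Eq.~(\ref{eq:regH}), passing to row $y+s_{j+1}$ changes these
differences by at most $C\chi^4s_{j+1}^{1/3}\ll s_j^{1/3}$. Hence
Eq.~(\ref{eq:reg}) applies on $\Sigma_j$, with parameter $Cu$, to paths in
$[1,N]$.

Suppose that a path visits $x$ during $[y,y+s_k]$, and has deficit at most
$s_k^{1/3}$ on $[y,y+s_0]$. By Lemma~1 for $[y,y+s_{j+1}]$, it enters
$\Sigma_j$ within $C\chi^2s_{j+1}^{2/3}\ll s_j^{2/3}$ of $x$. Its part $\pi'$
in $\Sigma_j$ then has $\osc\pi'\le C\rho_j/u$ and
$K(\pi')\le Cu\sqrt{\rho_j}$. In particular, $\pi'$ stays in the block, and
$\pi'[1]\ge s_j$. Equation~(\ref{eq:avg}) gives
\[
|\pi'[\phi^{(1)}]|\le Cu^4b^{-c}s_j\le m^{-3}s_j,\qquad
\pi'[\phi^{(2)}]\le Cu^4R^{-c}s_j\le s_j/2 .
\]
Therefore
$\pi'[1_A]\ge\nu_js_j/4-m^{-3}s_j\ge m^{-3}s_k\ge e^{-2\chi}N^{3/2}$.

\emph{Step 5: conclusion.} Suppose that $\pi$ violates the lemma. By
Eq.~(\ref{eq:regH}) for $[0,Y]$, its deficit is at most $2m\sqrt N$. By
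Lemma~1, its oscillation in any slab $[y,y+s_0]$ is at most
$Ne^{-0.75\chi+o(\chi)}$, far below the spacing of $\mathcal X$.

For each $x\in\mathcal X$, take a slab $[y,y+s_0]$ such that $\pi$ visits $x$
during $[y,y+s_k]$. By the oscillation bound these slabs are disjoint, and at
most one of them extends beyond row $Y$. By Step~4, each of the others carries
a deficit above $s_k^{1/3}$. The total deficit is then at least
$e^{0.1\chi+o(\chi)}\sqrt N>2m\sqrt N$, a contradiction. $\square$

\head{Proposition 2.} \emph{There is a constant $C_4$ with the following
property. Let $m\ge C$, $M=\exp[(\ln m)^{C_4}]$ and $N\ge M$. Let
$0\le V\le m/N$ be a potential on $[1,N]$, and let $A\subset[1,N]$. Then some
interval $I\subset[1,N]$ with $|I\cap A|\le4N/m$ satisfies}
\begin{equation}
e_I(V)\le e_{[1,N]}\Big(V+\frac MN\,1_A\Big)+\frac1{mN}.
\label{eq:conf}
\end{equation}

\emph{Proof.} Cut $[1,N]$ into $m$ nearly equal cells, and consider the at most
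$m^2$ intervals made of cells. Call such an interval admissible if it contains
at most $4N/m$ points of $A$. Let $e_*$ be the least $e_I(V)$ among admissible
intervals. Single cells are admissible, so $e_*\le6m/N$. Put $Y=m^{12}N^{3/2}$.
By superadditivity, it suffices to show that the least cost over $Y$ steps has
mean at least $[e_*-C/(m^2N)]\,Y$.

Consider first paths inside an admissible $I$. Let $X$ be the least cost in $I$
over $Y_0=m^4N^{3/2}$ steps, with potential $V$. Joining independent copies by
connectors shows that $\E X\ge e_*Y_0-Cm\sqrt N$. By (A) and (B),
$(\E X^2)^{1/2}\le CmY_0/N$. The cost over $Y$ steps is at least a sum of $m^8$
independent copies of $X$. Its shortfall below $e_*Y$ thus has root mean square
at most $Cm^{-3}Y/N$. The largest shortfall over admissible $I$ has mean at
most $Cm^{-2}Y/N$.

Any other path visits every column of an interval made of cells that contains
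at least $N/m$ points of $A$. Apply Lemma~4 to each such subset of $A$, with
$m^{14}$ in place of $m$, and choose $C_4$ so that $M\ge e^{3\chi}$. Also, by
(A), all paths have $K\ge-m^{14}\sqrt N$ except with probability $e^{-m}$.
Outside an event of probability $m^2e^{-\chi}+e^{-m}$, each of these paths
therefore costs at least $m^{14}\sqrt N\ge e_*Y$. By (A) and the Cauchy-Schwarz
inequality, the exceptional event contributes at most $\sqrt N$ to the mean
shortfall. $\square$

\section{Statistics of bottlenecks}
\label{sec:tail}

In this section $n\to\infty$, $\ell=\ln n$ and $n^2\le B\le n^{30}$. Define
$F(\delta)=\Prob(e_{[1,B]}(\xi)\le\delta)$.

\head{Proposition 3.} \emph{Let $\delta=3/n$ and $\Lambda=\kappa n\ell/\delta$.
For each fixed real $u$, and uniformly in $B$,}
\begin{equation}
\ln F(\delta)=-[1+o(1)]\,\kappa n\ell,\qquad
\frac{F(\delta+u/\Lambda)}{F(\delta)}\to e^u .
\label{eq:tail}
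\end{equation}

The proof takes up the next three subsections. We put
$\theta=\ell^{-1+\eta}$, where $\eta>0$ is a small constant.

\subsection{Changing the length of a bottleneck}

\head{Lemma 5.} \emph{Let $n/2\le k\le k'\le2n$ with $k'-k=O(n/\ell)$, and let
$0\le\xi\le\theta/n$. Uniformly in $\xi$,}
\begin{equation}
e_{[1,k]}(\xi)-e_{[1,k']}(\xi)=\frac3{k+1}-\frac3{k'+1}
+o\Big(\frac1{n\ell}\Big).
\label{eq:wall}
\end{equation}

\emph{Proof.} Let $V$ be the moving average of $\xi$, extended by zero, over
$n/\sqrt\ell$ columns. Its Lipschitz constant is at most
$\zeta=\ell^{-1/2+\eta}/n^2$. For all the costs compared in this paragraph and
the next, optimal paths have $K\le C/n$ per step. Apply Proposition~1 to
$\phi=(\xi-V)n/\theta$, with $N=2n$ and $R=\ell^{1/24}$, on successive blocks
of $N^{3/2}$ rows. The blocks where it fails are negligible, by (A) and the
Cauchy-Schwarz inequality. So replacing $\xi$ by $V$ changes each energy by at
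most $C\theta R^{-c}/n$. This is $o(1/(n\ell))$ if $\eta$ is small enough.

Let $\tilde e_I(V)$ be the energy obtained on replacing $\pi[V]$ by
$2\sum V_x$, summed along $\pi$. Cut a path into pieces of $\sqrt n$ steps. On
a piece starting in column $x$, the two costs differ by $V_xK$, up to
$O(n^{-3/2})$ per step on average. By (A), the negative parts of $K$ on the
pieces total at most $C\ell n^{-1/3}$ per step, in mean. For optimal paths the
same bound then holds for the absolute values. Hence
$|e_I(V)-\tilde e_I(V)|\le C\ell n^{-4/3}$.

Suppose that each endpoint of $I'$ is at least as far right as the
corresponding endpoint of $I$, and that $V_1-V_2$ is nondecreasing. Then
\begin{equation}
\tilde e_I(V_1)+\tilde e_{I'}(V_2)\le\tilde e_I(V_2)+\tilde e_{I'}(V_1).
\label{eq:swap}
\end{equation}
To see this, take the two optimal paths on the right-hand side, and replace
them by their row-wise minimum and maximum. These lie in $I$ and $I'$
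respectively. The sum of the $K$ is unchanged, and the sum of the potentials
does not increase.

Put $\Pi(V)=\tilde e_{[1,k]}(V)-\tilde e_{[1,k']}(V)$.
Equation~(\ref{eq:swap}) gives $\Pi(\zeta x)\le\Pi(V)\le\Pi(-\zeta x)$. Now
apply it to the potentials $0$ and $\pm\zeta x$, with $I=[1,k']$ and $I'$ the
translate of $[1,k]$ by $k'-k$. Translation only adds a constant to a linear
potential, so
\[
\Pi(-\zeta x)\le\Pi(0)+2\zeta(k'-k),\qquad
\Pi(\zeta x)\ge\Pi(0)-2\zeta(k'-k).
\]
Finally, $\zeta(k'-k)=o(1/(n\ell))$, and Eq.~(\ref{eq:pure}) gives $\Pi(0)$.
$\square$

\subsection{Structure of a bottleneck}

Here we allow any $\delta=(3/n)[1+O(1/\ell)]$. By Eq.~(\ref{eq:pure}), a
stretch of $n(1+C/\ell)$ columns with $\xi\le1/(n\ell)$ has energy below
$\delta$. Hence
\begin{equation}
F(\delta)\ge\exp[-\kappa n(\ell+\ln\ell+C)] .
\label{eq:Flow}
\end{equation}
We call an event \emph{negligible} if its probability is at most
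$e^{-n}F(\delta)$. Assume that $e_{[1,B]}\le\delta$.

We first reduce the box to $N=n\ell^7$ columns. Outside a negligible event, any
$N/3$ consecutive columns have $\sum\xi_x\ge cN$. Let $e_*$ be the least energy
of an interval of $N$ columns. Cut a path of $B^2$ steps each time it has moved
by $N/3$ from the previous cut. Use a convex combination of the two bounds of
Lemma~3, together with (E). Except with probability $B^{-10}$ in $\omega$,
every complete piece, of $s$ steps say, costs at least
\[
(1-\ell^{-2})e_*s+c\ell^{-2}N-C\ell\sqrt s\ \ge\
[(1-\ell^{-2})e_*-C\ell^4/N]\,s .
\]
The last piece loses at most a further $N$. Taking means, we obtain
$e_*\le\delta(1+C\ell^{-2})$.

In the interval attaining $e_*$, apply Proposition~2 with
\[
m=\ell^{10},\qquad V=\min(\xi,\theta/n),\qquad A=\{\xi>2M/n\}.
\]
Here $\ln M=\ell^{o(1)}$. We obtain an interval $I$ of $k$ columns with
\begin{equation}
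e_I(V)\le\delta':=\delta(1+C\ell^{-2}),\qquad|I\cap A|\le4n/\ell^3 .
\end{equation}
Equation~(\ref{eq:pure}) forces $k\ge n(1-C/\ell)$. The probability that some
interval of $k$ columns meets $A$ so rarely is at most
$B\,2^k(CM/n)^{\kappa(k-4n/\ell^3)}$. With Eq.~(\ref{eq:Flow}), this proves the
first part of Eq.~(\ref{eq:tail}). It also shows that
$k\le n[1+(\ln M)^2/\ell]$ outside a negligible event. Consequently
\begin{equation}
e_I(V)-e_I(0)\le\ell^{-1+o(1)}/n .
\label{eq:excess}
\end{equation}

Let $E$ be the set of columns of $I$ with $\xi>\theta/n$, and let
$\nu=(\ln M)^{-2}$. Suppose that $|E|\ge\nu k$. Apply Proposition~2 to $I$,
with the set $E$, zero potential and $m=8/\nu$. Its amplitude is now
$M'=\ell^{o(1)}$. An interval with at most $\nu k/2$ points of $E$ has at most
$(1-\nu/2)k$ columns. So Eq.~(\ref{eq:pure}) gives
$e_I(M'1_E/k)\ge e_I(0)+\nu/k$. By monotonicity and concavity,
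\[
e_I(V)-e_I(0)\ge\frac{\theta\nu}{nM'}=\frac{\ell^{-1+\eta+o(1)}}n ,
\]
which contradicts Eq.~(\ref{eq:excess}). We have shown:

\medskip\noindent
(S) \emph{Outside a negligible event, $e_{[1,B]}\le\delta$ implies that the
interval $I$ above has $n+o(n)$ columns, of which at most a fraction $\nu=o(1)$
have $\xi>\theta/n$.}
\medskip

Let $P_k(\delta)$ be the probability that $k$ given consecutive columns all
have $\xi\le\theta/n$, and have energy at most $\delta$. Clearly $P_k\le F$.

There are $e^{o(n)}$ choices for $I$, $E$ and $I\cap A$ in (S). Fix one, and
require instead that $\xi\le\theta/n$ on $E$. Then
$e_I(\xi)\le\delta'$, and the probability is reduced by a factor of at most
$(CM/\theta)^{\kappa|E|}n^{\kappa|I\cap A|}=e^{o(n)}$. Therefore
$F(\delta)\le e^{o(n)}P_k(\delta')$ for some $k=n+o(n)$.

Fix real numbers $z'<z$, and put $k'=k-z'n/\ell$. Adding or deleting columns,
Lemma~5 gives
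\[
P_{k'}\big(\delta(1+z/\ell)\big)\ge
P_k(\delta')\,\Prob(\xi_1\le\theta/n)^{k'-k}
=P_k(\delta')\,e^{\kappa z'n+o(n)} .
\]
Let $z'\to z$, and then exchange the roles of the two energies. The result is
\begin{equation}
\ln F\big(\delta(1+z/\ell)\big)=\ln F(\delta)+\kappa zn+o(n).
\label{eq:incr}
\end{equation}

\subsection{Local exponential law}

Equation~(\ref{eq:incr}) gives the right slope of $\ln F$, but on a scale $n$
times too large. Concavity allows us to descend to the scale $1/\Lambda$. Write
$e=e_{[1,B]}$, and condition on $e\le\delta$.

Take an independent threshold $\vartheta$, uniform on $[1/n,2/n]$. Among the
intervals of $n$ columns, take the leftmost one with the most columns obeying
$\xi_x\le\vartheta$. Let $S$ be the set of these columns. By (S),
$|S|=n-o(n)$ with probability tending to $1$, and there are $e^{o(n)}$ such
sets. Let $\xi^\lambda$ be $\xi$ multiplied by $\lambda$ on $S$, and put
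\[
\psi(\lambda)=\ell\,[e(\xi^\lambda)/\delta-1].
\]
This function is concave and nondecreasing, and $\psi(1)\le0$.

For fixed $S$ and $\lambda$, the map $\xi\mapsto\xi^\lambda$ multiplies
unconditioned probabilities by $\lambda^{\kappa|S|}e^{O(1)}$. By
Eq.~(\ref{eq:incr}), the event $\psi(\lambda)\le\ln\lambda-\epsilon$ therefore
has conditional probability at most $e^{-\kappa\epsilon n+o(n)}+o(1)$. So
$\psi(\lambda)\ge\ln\lambda-o(1)$ in probability, for each fixed $\lambda$.
Compare the slopes of $\psi$ with the chords to $1\pm a$, and let $a\to0$. By
concavity,
\begin{equation}
\psi'(\lambda)\to1\ \text{in probability, uniformly for }\lambda=1+o(1).
\label{eq:slope}
\end{equation}

Let $\tau=\max_S\xi$. We claim that
\begin{equation}
\Prob\big(\tau\ge(1-1/n)\vartheta\ \big|\ e\le\delta\big)\to0 .
\label{eq:thr}
\end{equation}
Fix $\epsilon>0$. By Eq.~(\ref{eq:Flow}), the event that two intervals of
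$n+o(n)$ columns together contain $(1+\epsilon/2)n$ distinct columns with
$\xi\le2/n$ is negligible. Hence, for every $\vartheta$, the set $S$ lies
within $\epsilon n$ of the interval $I$ in (S). At most $C\epsilon n$ columns
there have $\xi>\theta/n$. Each of these values falls in
$[(1-1/n)\vartheta,\vartheta]$ with probability $O(1/n)$ over $\vartheta$. As
$\epsilon$ is arbitrary, Eq.~(\ref{eq:thr}) follows.

Now condition also on $\vartheta$, on the set $\{x:\xi_x\le\vartheta\}$, on
$\xi$ outside $S$, and on the ratios $\xi_x/\tau$ within $S$. Then $\tau$ has a
density proportional to $\tau^{\kappa|S|-1}\prod_S\varrho(\xi_x)$ on
$(0,\tau_*]$. Here $\tau_*$ is the smaller of $\vartheta$ and the largest value
compatible with $e\le\delta$. The logarithm of the product has bounded
derivative with respect to $\ln\tau$. So $\kappa n\ln(\tau_*/\tau)$ converges
to a unit exponential, uniformly in the conditioning.

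By Eq.~(\ref{eq:thr}), it follows that $\tau_*<\vartheta$ with probability
tending to $1$, and then $\psi(\tau_*/\tau)=0$. Equation~(\ref{eq:slope}) gives
\[
\Lambda(\delta-e)=-\kappa n\,\psi(1)=[1+o(1)]\,\kappa n\ln(\tau_*/\tau).
\]
This proves the second part of Eq.~(\ref{eq:tail}) for $u\le0$. For $u>0$,
apply it at $\delta+u/\Lambda$. Proposition~3 is proved.

\section{Currents and interface widths on the ring}
\label{sec:ring}

\subsection{Poisson statistics and the current}

Set $b=(\ln L)^{10}$ and $B=b^2$. Let
$\delta_L=\inf\{\delta:F(\delta)\ge B/L\}$, and write $\delta_L=3/n$.
Proposition~3 gives
\begin{equation}
n\sim\frac{\ln L}{\kappa\ln\ln L},\qquad
\frac LB\,F(\delta_L+u/\Lambda)\to e^u,\qquad\frac r{8\Lambda}\sim a_L .
\end{equation}
Define $j_L=r/[2(2-\delta_L)]$, in agreement with Eq.~(\ref{eq:scales}).

Cut the ring into main boxes of $B$ columns and one leftover box. Add a box of
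$2b$ columns centered on each junction, so that every interval of $b$ columns
lies in some box. Let $x_i$, $e_i$ and $J_i$ be the center, energy and current
of box $i$.

The main boxes are independent. Hence the points
$(x_i/L,\Lambda(e_i-\delta_L))$ converge to the Poisson process of
Sec.~\ref{intro}, on every range $-\infty\le u\le u_0$. The other boxes do not
contribute. Indeed, a main box contains $b/2$ disjoint intervals of $2b$
columns, so the mean number of junction boxes in that range is $O(1/b)$. The
leftover box falls in it with probability $O(B/L)$.

A path of at most $b/2$ steps lies in a box. By Lemma~3 and (E), the least cost
over $b/2$ steps on the ring has mean at least
$(b/2)\min_ie_i-C\sqrt b\,\ln L$. The energy of the ring thus lies between
$\min_ie_i-C(\ln L)^{-4}$ and $\min_ie_i$. With Eq.~(\ref{eq:J}), this proves
part (a).

\subsection{Interface shape}

The cost of crossing an interval is
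$\mathcal A[x,x']=\inf_s\mathcal C_{[x,x']}(x,x',s)$. Crossing in the other
direction changes it by at most $1$. It is subadditive, so we may define
\begin{equation}
2\gamma=\lim_{k\to\infty}\frac{\E\,\mathcal A[0,k]}k
=\inf_k\frac{\E\,\mathcal A[0,k]}k .
\label{eq:gamma}
\end{equation}
Lemma~3 and the straight path give $\E\xi_1\le2\gamma\le1+\E\xi_1$. Hence
$0<\gamma<1$.

In this subsection $d$ denotes the distance on the ring of length $L$. Consider
rows within $L(\ln L)^3$ of $0$, and $s\ge L\ln L$. We claim that the least
cost of an $s$-step path from column $z$ to column $x$ is
\begin{equation}
\min_i\,\{e_is+2\gamma\,[d(z,x_i)+d(x_i,x)]\}+o(L),
\label{eq:cone}
\end{equation}
with an error that is uniformly $o(L)$ in probability. By (E) and a union
bound, we may assume the following. In every interval shorter than $L$, every
point-to-point least cost over $s'$ of these rows is within
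$C\sqrt{s'}\ln L$ of its mean.

\emph{Upper bound.} Fix $\epsilon>0$. Choose $k$ and $s_0$ so that $k$ columns
can be crossed either way in at most $s_0$ steps, at an average cost of at most
$(2\gamma+\epsilon)k$. Concatenate such crossings from $z$ to box $i$, and from
box $i$ to $x$. By the law of large numbers, they cost at most
$(2\gamma+\epsilon)[d(z,x_i)+d(x_i,x)]+o(L)$, and they take $O(L)$ steps. Spend
the remaining steps in box $i$. With free endpoints this has mean cost at most
$e_is$, and prescribing the endpoints adds at most $4B$.

\emph{Lower bound.} Let box $i$ have the least energy among the boxes met by
the path. Cut any portion of $s'$ steps into pieces of at most $b/2$ steps. By
Lemma~3, the portion costs at least
\begin{equation}
e_is'-C(1+s'/b)\sqrt b\,\ln L .
\label{eq:portion}
\end{equation}
If $e_i>(\ln L)^{-3/4}$, this bound for the whole path already exceeds
Eq.~(\ref{eq:cone}). Assume therefore that $e_i\le(\ln L)^{-3/4}$.

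Cut the ring into blocks of length $b$, and call a block \emph{fast} if its
energy is at least $(\ln L)^{-1/2}$. By Proposition~3, a block is fast with
probability $1-o(1)$. Also $|\mathcal A|\le2b$ for a block. By
Eq.~(\ref{eq:gamma}) and Hoeffding's inequality, the sum of $\mathcal A$ over
the fast blocks of any arc is at least $2\gamma$ times its length, minus
$o(L)$.

On each leg of its journey, from $z$ to box $i$ and from there to $x$, the path
crosses all blocks of an arc joining the two places. For each fast block keep
one crossing confined to it; these occupy disjoint sets of steps. Combine the
definition of $\mathcal A$ with the first bound of Lemma~3, giving weight
$(\ln L)^{-1/4}$ to the latter. A crossing of $s'$ steps then costs at least
\[
[1-(\ln L)^{-1/4}]\,\mathcal A+e_is'-C\sqrt{s'}\ln L .
\]
Use Eq.~(\ref{eq:portion}) between the crossings. There are $O(L/b)$ crossings,
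so the errors add up to at most
\[
C\big[\sqrt{sL/b}+(s+L)/\sqrt b\,\big]\ln L=o(L).
\]
This proves Eq.~(\ref{eq:cone}).

Take any initial interface with $h_0(0)=0$, and put
$\hat h(x)=\min_z[h_z(0)+\gamma d(z,x)]$. By Eq.~(\ref{eq:G}), $G(x,y)$ is at
most the largest $\pi[1-\xi]$ over paths from the vertices $(z,h_z(0))$ to
$(x,y)$. It is at least the same quantity for the vertices $(z,h_z(0)+2)$. Only
boxes with $e_i\le(\ln L)^{-3/4}$ matter, and for these $e_ih_z(0)=o(L)$. So
Eq.~(\ref{eq:cone}) yields
\[
G(x,y)=\max_i\,[(2-e_i)y-2\hat h(x_i)-2\gamma d(x,x_i)]+o(L).
\]
Solving $G=rt$ and using Eq.~(\ref{eq:J}), we obtain
\begin{equation}
h_x(t)=\min_i\,[2J_it+\hat h(x_i)+\gamma d(x,x_i)]+o(L)
\label{eq:height}
\end{equation}
for $L(\ln L)^{3/2}\le t\le L(\ln L)^{5/2}$.

For the flat initial condition $\hat h=O(1)$. Moreover,
$2(J_i-j_L)t_L/(\gamma L)=[1+o(1)]\,\Lambda(e_i-\delta_L)$. Points more than
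$1/\sigma$ above the lowest $u_i$ never attain the minimum. Part (b) therefore
follows from the Poisson convergence.

For part (d), start from the steady state and take $t=L(\ln L)^{5/2}$. The gap
between the two lowest $J_i$ is of order $a_L$ in probability, and $a_Lt\gg L$.
A single cone therefore survives in Eq.~(\ref{eq:height}). Its apex is
asymptotically uniform.

\subsection{Scaling function}

Since $w/L$ is bounded, part (b) implies
\[
\frac{\E\,w(L,\sigma t_L)^2}{(\gamma L)^2}\to
2\int_0^{1/2}\E\,[\mathfrak h(0,\sigma)-\mathfrak h(x,\sigma)]^2\,dx .
\]
For a continuous function $g$ on the circle,
\[
\Prob\big(\min_i[\sigma u_i+g(x_i)]>a\big)
=\exp\Big(-e^{a/\sigma}\!\int e^{-g/\sigma}\Big).
\]
The mean of this minimum is thus $-\sigma\ln\int e^{-g/\sigma}$, plus a term
independent of $g$. Compare $g=d(\cdot,0)$ with
$g=\min[d(\cdot,0),\,d(\cdot,x)+z]$, where $0\le z\le x\le1/2$. Integrating
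over the two arcs between $0$ and $x$ gives
\begin{equation}
\E\,[\mathfrak h(0,\sigma)-\mathfrak h(x,\sigma)-z]_+
=\sigma\ln\frac{1+e^{-z/\sigma}-e^{-(x+z)/2\sigma}-e^{-(1-x+z)/2\sigma}}
{1-e^{-1/2\sigma}} .
\label{eq:twopoint}
\end{equation}
The height difference is symmetric and bounded by $x$. Its second moment is
therefore four times the integral of Eq.~(\ref{eq:twopoint}) over
$0\le z\le x$. This is Eq.~(\ref{eq:Phi}), and the proof of the Theorem is
complete.

\section{Discussion and Conclusions}
\label{sec:conc}

The limits of Eq.~(\ref{eq:Phi}) are
\begin{equation}
\Phi(\sigma)\sim\frac{\pi^2}3\,\sigma^2\quad(\sigma\to0),\qquad
\Phi(\sigma)\to\frac1{24}\quad(\sigma\to\infty).
\end{equation}
The second gives a saturated root-mean-square width $\gamma L/\sqrt{24}$, so
$\alpha=1$. By part (d), the steady state consists of two equal domains, of
densities $(1\pm\gamma)/2$. The first gives, for $L\to\infty$ followed by
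$t/t_L\to0$,
\begin{equation}
(\E\,w^2)^{1/2}\sim\frac{\sqrt3\,\pi}4\,\kappa r\,t\,
\frac{\ln\ln L}{(\ln L)^2},
\end{equation}
so $\beta=1$, with an amplitude that does not involve $\gamma$. Finally,
$t_L=L^{1+o(1)}$ gives $z=1$.

For uniform rates, the values $z=1.45(10)$ and $\beta=0.72(7)$ of
Ref.~\onlinecite{dqs} are therefore effective exponents. This is natural, since
$d\ln t_L/d\ln L$ exceeds $1$ by about $2/\ln L$. Our error terms decay very
slowly, and we make no claim of quantitative accuracy at simulated sizes.

The picture of competing bottlenecks is that of
Refs.~\onlinecite{tb98,k00,gs08}, and the values $\alpha=\beta=z=1$ were
anticipated in Refs.~\onlinecite{k00,jo12}. Inverting $t_L$ gives a coarsening
length proportional to $t\ln\ln t/(\ln t)^2$, which corrects the estimate of
Ref.~\onlinecite{k00} for continuous rates. As Juh\'asz and \'Odor~\cite{jo12}
argued in the binary case, the time scale is set by the spacing between the
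lowest bottleneck currents, and not by their distance from $r/4$.

Extreme-value laws for the current were obtained by approximate methods in
Ref.~\onlinecite{sa23} for heavy-tailed waiting times, where a single site
dominates. Our passage from Poisson statistics to a variational problem
parallels work on the parabolic Anderson model~\cite{klms,bk16}. There one has
the spectral theory of a linear operator; Propositions~1 and 2 take its place
here.

The Theorem is restricted to half filling. The constant $\gamma$ and the
centering $j_L$ are defined exactly, but $\gamma$ is not evaluated in closed
form, and $j_L-r/4$ only to leading order. Binary rates are not covered,
because Sec.~\ref{sec:tail} relies on a continuous dilation of the potential.
In that case bottleneck lengths are discrete, and we would expect oscillations
in $\ln L$ in place of a single scaling function. The results of
Secs.~\ref{sec:avg} and \ref{sec:conf} hold for arbitrary deterministic
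arrangements of the rates, and remain available for that problem.

\end{document}
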